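# On the birational geometry of Quot schemes

Claude

*Autonomous unpublished manuscript*

Let $C$ be a smooth complex projective curve of genus $g\ge 1$ and $V$ a vector bundle on $C$ of rank $N$ and degree $e$. Fix an integer $k$ with $2\le k\le N-1$ and a line bundle $L$ of degree $d$. Denote by $Q=Q(V,k,L)$ the Quot scheme of subsheaves $S\subset V$ of rank $k$ and determinant $L$. For $V$ trivial, $Q$ compactifies the space of maps from $C$ to a Grassmannian with a given Plücker bundle.

For $d\ll 0$, the scheme of all subsheaves of rank $k$ and degree $d$ is irreducible of the expected dimension ([P,R]). Its Picard group and that of $Q$ were studied by Gangopadhyay and Sebastian ([G,S2]). The next problem is to find which divisors on $Q$ are nef, movable or effective, and which birational models they define.

For the trivial bundle on the projective line the answer is known. Strømme found the nef cone ([S]), Jow the effective cone ([J]), and Ito the movable cone and the small modifications ([I]). In positive genus, there are results on nef cones for quotients of rank zero ([G,S1]). To our knowledge, the problem has remained open for quotients of positive rank.

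We solve it for every curve of positive genus and every $V$, when $d\ll0$. The birational models come from varying the stability parameter for pairs $(S,\,S\to V)$. This method is due to Thaddeus ([Th]), and Bertram, Daskalopoulos and Wentworth applied it to Quot schemes of trivial bundles ([B,D,W]). We count parameters for extensions to control the models in codimension one, and we determine which values of the parameter give walls. The answer is governed by the maximal subbundles of $V$.

Let $\mathcal S$ be the universal subsheaf on $C\times Q$ and $\pi$ the projection to $Q$. Write $\det\mathcal S=L\boxtimes H^{-1}$ and define
$$h=c_1(H),\qquad \lambda=-c_1(\det R\pi_*\mathcal S)+(g-1)h,\qquad D(i,q)=(k-i)\lambda+(q-d)h .$$
Denote by $m_i$ the largest degree of a subsheaf of $V$ of rank $i$. Our result is

**(0,1) Theorem.** *There is an integer $d_0$, depending only on $C$ and $V$, such that the following holds if $d\le d_0$.*

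*i) $Q$ is a locally factorial Mori dream space with $\mathrm{Pic}\,Q=\mathbf Z\lambda\oplus\mathbf Zh$.*

*ii) The effective cone of $Q$ is spanned by $D(0,0)$ and $D(N,e)$. The rays of its Mori chamber decomposition are exactly the rays in this cone that are spanned by a class $D(\mathrm{rk}\,F,\deg F)$, with $F$ a subsheaf of $V$.*

*iii) The nef cone of $Q$ is spanned by $h$ and $D(k-1,m_{k-1})$.*

*iv) The movable cone is the union of all the chambers, with two exceptions. The chamber adjacent to $D(0,0)$ is omitted if $g=1$ and $\gcd(k,d)=1$. The chamber adjacent to $D(N,e)$ is omitted if $k=N-1$, or if $g=1$ and $\gcd(N-k,e-d)=1$.*

*v) For rational $\tau\le d/k$, the stable base locus of $\lambda-\tau h$ is $\{S\in Q\mid \mu_{\min}(S)<\tau\}$.*

Note: the subsheaves of $V$ of rank $i>0$ take all degrees $q\le m_i$. Hence the chamber decomposition depends on $V$ only through $N$, $e$ and the Segre invariants $s_i=ie-Nm_i$. For $g\ge2$, every $s\equiv ie \pmod N$ with $0<s\le i(N-i)(g-1)$ is the invariant $s_i$ of a stable bundle ([R,T]). So the nef cone jumps as $V$ moves among stable bundles, while the effective cone stays fixed. The theorem describes every fibre of the determinant map from the full Quot scheme to $\mathrm{Pic}^d(C)$. We do not determine the cones of the total space.

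Section 1 contains the dimension estimates, the Picard group and the families on which we test divisors. In section 2 we construct the models for the chambers between $h$ and $D(0,0)$. Section 3 obtains the other chambers by duality and proves the theorem. We also decide there when $-K_Q$ is ample.

## 1 Dimension estimates and test families.

**(1,1) Notation.** We write $\mu=d/k$, $r=N-k$ and $D_\tau=\lambda-\tau h$. Thus $D(0,0)=kD_\mu$. Throughout, $d$ is smaller than a bound that depends only on $C$ and $V$. We shall lower this bound a finite number of times.

The largest and smallest Harder–Narasimhan slopes are $\mu_{\max}$ and $\mu_{\min}$, with $\mu_{\max}(0)=-\infty$. For sheaves $A,B$ on $C$,
$$\chi(A,B)=\dim \mathrm{Hom}(A,B)-\dim\mathrm{Ext}^1(A,B)=\mathrm{rk}A\deg B-\mathrm{rk}B\deg A-\mathrm{rk}A\,\mathrm{rk}B\,(g-1).$$

$\mathcal B$ denotes the fibre over $L$ of the determinant map from the stack of bundles of rank $k$ to $\mathrm{Pic}^d(C)$. It is smooth and irreducible of dimension $-\chi(S,S)-g$. The classes $\lambda,h$ are defined on $\mathcal B$. On a smooth base, Grothendieck–Riemann–Roch gives $\lambda=-\pi_*\mathrm{ch}_2(\mathcal S)$ with rational coefficients.

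Consider exact sequences of bundles $0\to S'\to S\to S''\to0$ with $S\in\mathcal B$ and $S''$ of rank $j$ and degree $p$, where $0<j<k$. They form a stack of dimension $-\chi(S',S')-\chi(S'',S'')-\chi(S'',S')-g$. So their middle terms fill a locus in $\mathcal B$ of codimension at least
$$-\chi(S',S'')=j(k-j)(g-1)+jd-kp. \tag{1,1,1}$$

$\mathcal P$ denotes the stack of pairs $(S,\varphi)$ with $S\in\mathcal B$ and $\varphi\in\mathrm{Hom}(S,V)$. The scheme $Q$ is the open substack where $\varphi$ is injective. Put
$$n=\chi(S,V)-\chi(S,S)-g=ke-Nd-kr(g-1)-g,\qquad \mu_0=\mu_{\min}(V)-2g+2 .$$
We assume $\mu+1<\mu_0$. If $\mu_{\max}(S)<\mu_0$, Serre duality gives $\mathrm{Ext}^1(S,V)=0$. So the open substack $\mathcal P^0\subset \mathcal P$ where $\mu_{\max}(S)<\mu_0$ is a vector bundle over a non-empty open substack of $\mathcal B$. It is smooth and irreducible of dimension $n$.

**(1,2) Lemma.** *The following loci have dimension at most $n-4$.*

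*i) The complement of $\mathcal P^0$ in $Q$.*

*ii) The locus in $\mathcal P$ where $\ker\varphi\ne0$ and $\mu(\ker\varphi)\le\mu+1$.*

Proof: Put $\epsilon=\dim\mathrm{Ext}^1(V,V)$. For any subsheaf $I\subset V$, the space $\mathrm{Ext}^1(I,V/I)$ is a quotient of $\mathrm{Ext}^1(V,V)$. The tangent space at $I$ to the Quot scheme of $V$ is $\mathrm{Hom}(I,V/I)$. Hence that scheme has dimension at most $\chi(I,V/I)+\epsilon$ at $I$.

i) Let $S'\subset S$ be the part of the Harder–Narasimhan filtration with slopes at least $\mu_0$. Its rank $i$ and degree $q$ satisfy $0<i<k$ and $i\mu_0\le q\le m_i$. So $(i,q)$ lies in a finite set independent of $d$.

Fix $S'\subset V$. Then $S$ is given by the bundle $S''=S/S'$, whose determinant is fixed, and by a map $S''\to V/S'$. As $\mu_{\max}(S'')<\mu_0$, we have $\mathrm{Ext}^1(S'',V)=0$ and so $\mathrm{Ext}^1(S'',V/S')=0$. The locus with given $(i,q)$ therefore has dimension at most
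$$\chi(S',V/S')+\epsilon-\chi(S'',S'')-g+\chi(S'',V/S')=n+\epsilon+\chi(S',S'').$$
Now $\chi(S',S'')=id-kq-i(k-i)(g-1)$ tends to $-\infty$ with $d$.

ii) Let $K$ be the kernel of $\varphi$ and $I$ its image, of rank $i<k$. Given $I\subset V$, the pair is determined by $K$, whose determinant is fixed, and by an extension of $I$ by $K$. So for each rank and degree of $I$, the dimension is at most
$$\chi(I,V/I)+\epsilon-\chi(K,K)-g-\chi(I,K)=n+\epsilon-\chi(K,V/I).$$
As $\mu(V/I)\ge\mu_{\min}(V)$, we have
$$\chi(K,V/I)\ge (k-i)(N-i)(\mu_{\min}(V)-\mu-g).$$
This tends to $+\infty$ as $d\to-\infty$, uniformly in $I$. ∎

The next statement is essentially contained in [G,S2]. We deduce it from (1,2) in the form that we need.

**(1,3) Proposition.** *$Q$ is an irreducible, normal, locally factorial local complete intersection of dimension $n$. Its Picard group is generated by $\lambda$ and $h$.*

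Proof: Near $S$, the scheme $Q$ is defined by $\dim\mathrm{Ext}^1(S,V/S)+g$ equations in a smooth germ of dimension $\dim \mathrm{Hom}(S,V/S)$ (cf. [H,L2], 2.2.8). So every component has dimension at least $n$. By (1,2)i), every component meets $\mathcal P^0$. By (1,2)ii), the general pair with $S$ semistable lies in $Q\cap\mathcal P^0$.

Hence $Q$ is an irreducible local complete intersection of dimension $n$, smooth outside a set of codimension four. It is therefore normal, and it is locally factorial by [G], XI, 3.14.

Let $\mathcal B^1\subset\mathcal B$ be defined by $\mu_{\max}(S)\le\mu+1$, and let $\mathcal P^1\subset\mathcal P^0$ be its inverse image. By (1,1,1), the complement of $\mathcal B^1$ has codimension at least two. By this and (1,2), the complements of $Q\cap\mathcal P^1$ in $Q$ and in $\mathcal P^1$ have codimension at least two. So
$$\mathrm{Pic}\,Q=\mathrm{Pic}\,\mathcal P^1=\mathrm{Pic}\,\mathcal B^1=\mathrm{Pic}\,\mathcal B .$$

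The $\mathbf G_m$-torsor over $\mathcal B$ associated to $H$ is the stack of bundles with a chosen isomorphism $\det S\cong L$. Its Picard group is generated by the determinant of cohomology ([B,H], section 4). This group is $\mathrm{Pic}\,\mathcal B/\mathbf Zh$, and the result follows. ∎

**(1,4) Lemma.** *Let $0<j\le k$ and let $S'\subset V$ be a subsheaf of rank $k-j$. Let $S''$ be a semistable bundle of rank $j$ and degree $p\le j\mu$ with $\det S'\otimes\det S''\cong L$. Denote by*
$$P(S',S'')\subset \mathbf P(\mathrm{Hom}(S'',V/S'))$$
*the open set of injective maps.*

*i) $P(S',S'')$ contains a complete line. In particular, its complement has codimension at least two.*

*ii) Taking inverse images in $V$ defines a morphism $P(S',S'')\to Q$. The classes $\lambda$ and $h$ pull back to $\mathcal O(p)$ and $\mathcal O(j)$.*

Proof: Let $M$ be a line bundle of degree $g+1$, so that $h^0(M)\ge2$. We can assume $\mu+3g<\mu_{\min}(V)$. By Serre duality, $\mathrm{Ext}^1(S''\otimes M,V(-y))=0$ for every $y\in C$. So $\mathcal Hom(S''\otimes M,V)$ is globally generated.

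As $V/S'$ has rank at least $j$, there is an injective map $S''\otimes M\to V/S'$. Composing it with the sections in a pencil of $M$ gives the line in i).

The family of inverse images fits in an exact sequence
$$0\to S'\boxtimes\mathcal O\to\mathcal S\to S''\boxtimes\mathcal O(-1)\to0 .$$
Hence $H=\mathcal O(j)$ and $\det R\pi_*\mathcal S=\mathcal O(-p+j(g-1))$. This gives ii). ∎

Take $S'=0$ and $S''$ any semistable bundle in $\mathcal B$. The complete lines in the sets $P(0,S'')$ cover a dense subset of $Q$. We denote their numerical class by $A$. Then
$$\lambda\cdot A=d,\qquad h\cdot A=k,\qquad D\cdot A\ge0\ \text{ for every effective divisor } D. \tag{1,4,1}$$

Define the finite set
$$W=\{\,p/j\mid j,p\in\mathbf Z,\ \ 0<j<k,\ \ d-m_{k-j}\le p<j\mu\,\}.$$
Write its elements as $\tau_1<\dots<\tau_s$ and put $\tau_0=-\infty$, $\tau_{s+1}=\mu$. As $d\ll0$, we have $\tau_1=d-m_{k-1}$. For $0\le a\le s$, define the open set
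$$Q_a=\{S\in Q\mid\mu_{\min}(S)\ge\tau_{a+1}\}.$$
We call the index $a$ *exceptional* if $g=1$, $\gcd(k,d)=1$ and $a=s$.

**(1,5) Lemma.** *i) The values of $\mu_{\min}(S)$ on $Q$ are $\tau_1,\dots,\tau_{s+1}$. For each $\tau\in W$, there are $S',S''$ as in (1,4) with $\mu(S'')=\tau$ and $\mu_{\min}(S')\ge\mu$.*

*ii) If $a$ is not exceptional, the complement of $Q_a$ in $Q$ has codimension at least two.*

*iii) The classes $\lambda$ and $h$ are numerically independent.*

Proof: i) Assume that $S\in Q$ is not semistable, and let its last Harder–Narasimhan quotient have rank $j$ and degree $p$. The kernel is a subsheaf of $V$, so $d-p\le m_{k-j}$. Hence $p/j\in W$.

Conversely, take $j,p$ as in the definition of $W$ and put $i=k-j$, $q=d-p$. Then $i\mu<q\le m_i$. By global generation, there is a constant $c$ such that every semistable bundle of rank at most $N$ and slope at most $c$ embeds in $V$.

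If $q/i\le c$, take $S'\subset V$ semistable of rank $i$ and degree $q$. The remaining pairs $(i,q)$ lie in a finite set independent of $d$. For each of them, fix once and for all a subsheaf $S'\subset V$ of rank $i$ and degree $q$. In both cases $\mu_{\min}(S')\ge\mu$ for $d\ll0$.

Now choose $S''$ semistable of rank $j$ and determinant $L\otimes(\det S')^{-1}$. Every $S$ coming from $P(S',S'')$ has $\mu_{\min}(S)=p/j$.

ii) Consider the locus where the last Harder–Narasimhan quotient has rank $j<k$ and degree $p$. The map $Q\cap\mathcal P^0\to\mathcal B$ is flat. By (1,2)i) and (1,1,1), the locus has codimension at least two unless $g=1$ and $jd-kp=1$. In that case $\gcd(k,d)=1$, and every fraction strictly between $p/j$ and $d/k$ has denominator at least $j+k$. So $p/j=\tau_s$ and the locus is contained in $Q_{s-1}$.

iii) By i) and (1,4), there is a curve on which $(\lambda,h)$ has degrees $(p,j)$ with $p/j<\mu$. On $A$ the degrees are $(d,k)$. ∎

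## 2 Birational models defined by pairs.

**(2,1) Semistable pairs.** Let $\tau<\mu$ be a rational number. A pair $(S,\varphi)\in\mathcal P$ with $\varphi\neq0$ is *$\tau$-semistable* if
$$\mu_{\max}(\ker\varphi)\le\tau\le\mu_{\min}(S).$$
It is *$\tau$-stable* if both inequalities are strict.

This is the stability of framed modules of Huybrechts and Lehn, for the parameter $\delta=k(\mu-\tau)$. Indeed, their condition on a subsheaf $F\subset S$ is $\deg F\le\tau\,\mathrm{rk}F$ if $\varphi(F)=0$, and $\deg F-\delta\le\tau\,\mathrm{rk}F$ otherwise. The second inequality means $\deg (S/F)\ge\tau\,\mathrm{rk}(S/F)$, and it is implied by the first.

By [H,L1], Theorem 0.1, semistable framed modules have a projective coarse moduli scheme, and the stable ones form an open subscheme which is a fine moduli space. We denote by $M_\tau$ the closed subscheme where the determinant is $L$.

**(2,2) Lemma.** *If some pair is $\tau$-semistable and not $\tau$-stable, then $\tau\in W$.*

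Proof: There are two cases. If $\mu_{\min}(S)=\tau$, let $S''$ be the last Harder–Narasimhan quotient of $S$ and $S'$ the kernel. If $\mu_{\max}(\ker\varphi)=\tau$, let $S''$ be the first Harder–Narasimhan subbundle of $\ker\varphi$ and $S'=S/S''$.

In both cases $S''$ has slope $\tau$ and rank $j$ with $0<j<k$. Also $\varphi$ induces a map $\varphi':S'\to V$ with $\deg\ker\varphi'\le\tau\,\mathrm{rk}\ker\varphi'$.

Let $i=k-j$ and let $i'$ be the rank of the image of $\varphi'$. Then
$$d-\deg S''=\deg S'\le m_{i'}+(i-i')\tau\le m_i .$$
The last inequality is trivial if $i'=i$, and it holds for $i'<i$ because $\tau<\mu\ll0$. Hence $\tau\in W$. ∎

The values $\tau<\mu$ for which a given pair is semistable form an interval. By (2,2), its end points are among $\tau_0,\dots,\tau_{s+1}$. So for $\tau_a<\tau<\tau_{a+1}$, semistability coincides with stability and does not depend on $\tau$.

For such $\tau$, the open subscheme of $M_\tau$ where $\varphi$ is injective is $Q_a$. Define $Y_a$ to be the normalisation of the closure of $Q_a$ in $M_\tau$. It is a projective variety containing $Q_a$, and it carries a family of pairs. So $\lambda$ and $h$ are defined on $Y_a$ as classes of line bundles. As $Q_0=Q$ by (1,5)i), we have $Y_0=Q$.

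It is convenient to write $D_{\tau_0}=h$.

**(2,3) Proposition.** *Assume that $a$ is not exceptional. Then $Y_a$ is locally factorial and $Q\dashrightarrow Y_a$ is an isomorphism in codimension one. The classes $D_{\tau_a}$ and $D_{\tau_{a+1}}$ are semiample on $Y_a$.*

Proof: Stable pairs have no automorphisms. So by (1,2)ii), the complement of $Q_a$ in $Y_a$ has codimension at least two. By (1,5)ii), so does its complement in $Q$. The divisor class group of $Y_a$ is then generated by $\lambda$ and $h$, which are Cartier. This proves the first statement.

We now treat the three types of ray.

1) The map $\wedge^k\mathcal S\to\wedge^kV$ defines a morphism $Q\to\mathbf P(\mathrm{Hom}(L,\wedge^kV))$, and $h$ is the pull-back of the hyperplane class. So $h$ is semiample on $Y_0$.

2) Let $S$ be semistable. By [F], there is a bundle $G\ne0$ with $H^0(S\otimes G)=H^1(S\otimes G)=0$. On any family containing $S$, the line bundle $(\det R\pi_*(\mathcal S\otimes G))^{-1}$ has a section that does not vanish at $S$. As $\mu(G)=g-1-\mu$, Grothendieck–Riemann–Roch shows that its class is
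$$\mathrm{rk}(G)\,\big(\lambda+(\mu(G)-g+1)h\big)=\mathrm{rk}(G)\,D_\mu .$$
All the bundles parametrised by $Y_s$ are semistable. So $D_\mu$ is semiample on $Y_s$. The same sections show that the stable base locus of $D_\mu$ on $Q$ does not meet $Q_s$, whether or not $s$ is exceptional.

3) Let $1\le b\le s$. The pairs parametrised by $Y_{b-1}$ and by $Y_b$ are $\tau_b$-semistable. So there are morphisms
$$Y_{b-1}\longrightarrow M_{\tau_b}\longleftarrow Y_b$$
that agree on $Q_b$. Let $\Theta$ be the pull-back to $Q_{b-1}$ of an ample class on $M_{\tau_b}$. As $b-1$ is not exceptional, $\Theta$ is a class in $\mathrm{Pic}\,Q$. It is semiample on $Y_{b-1}$, and also on $Y_b$ if $b$ is not exceptional. It remains to see that $\Theta$ is a positive multiple of $D_{\tau_b}$.

Take $S',S''$ as in (1,5)i), with $\mu(S'')=\tau_b$. Then $P(S',S'')$ maps to $Q_{b-1}$. Each of the corresponding pairs degenerates isotrivially to $S'\oplus S''$, equipped with the map that is the inclusion on $S'$ and zero on $S''$. This limit is $\tau_b$-semistable. So $P(S',S'')$ is contracted to a point in $M_{\tau_b}$, and $\Theta$ has degree zero on its lines.

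By (1,4)ii), $\Theta$ is then a rational multiple of $D_{\tau_b}$. The curves of class $A$ constructed above consist of $\tau_b$-stable pairs, so they are not contracted and $\Theta\cdot A>0$. As $D_{\tau_b}\cdot A=k(\mu-\tau_b)>0$, the multiple is positive. ∎

**(2,4) Proposition.** *i) For rational $\tau\le\mu$, the stable base locus of $D_\tau$ on $Q$ is $\{S\mid\mu_{\min}(S)<\tau\}$.*

*ii) If $a$ is not exceptional, the nef cone of $Y_a$ is spanned by $D_{\tau_a}$ and $D_{\tau_{a+1}}$.*

*iii) If $s$ is exceptional and $\tau_s<\tau\le\mu$, then $D_\tau$ is not movable.*

Proof: i) Assume $\mu_{\min}(S)<\tau$. Let $S''=S/S'$ be the last Harder–Narasimhan quotient, of rank $j$ and degree $p$. Then $S$ is in the image of $P(S',S'')$, where $D_\tau$ has degree $p-j\tau<0$. By (1,4)i), a negative line bundle has no sections on $P(S',S'')$. So $S$ is in the stable base locus.

For the converse, let $\tau_a<\tau\le\tau_{a+1}$. By (1,5)i), the set where $\mu_{\min}(S)\ge\tau$ is $Q_a$. The class $D_\tau$ is a non-negative combination of $D_{\tau_a}$ and $D_{\tau_{a+1}}$. By the proof of (2,3), $h$ is base point free, and for $1\le b\le s+1$ the stable base locus of $D_{\tau_b}$ does not meet $Q_{b-1}$. As $Q_a\subset Q_{a-1}$ for $a\ge1$, the stable base locus of $D_\tau$ does not meet $Q_a$.

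ii) Both classes are nef by (2,3), and the Picard number is two. So it suffices to show that neither of them is ample on $Y_a$.

The class $D_\mu$ is not big, by (1,4,1).

For $h$, choose $x\in C$ and $S_1\in Q(V,k,L(x))$. The subsheaves of $S_1$ of colength one at $x$ form a $\mathbf P^{k-1}$ in $Q$. They all have the same image in $\mathbf P(\mathrm{Hom}(L,\wedge^kV))$. As $k\ge2$, $h$ is not ample on $Q$.

Finally, if a class is ample on $Y_a$, its stable base locus on $Q$ is the indeterminacy locus of $Q\dashrightarrow Y_a$. So that locus is the same for all nearby classes. By i) and (1,5)i), it changes when $\tau$ crosses an element of $W$. Hence no $D_\tau$ with $\tau\in W$ is ample on $Y_a$.

iii) In this case $\mathcal B$ contains only one semistable bundle $S$, and it is stable. So $Q_s=P(0,S)$, and its Picard group is $\mathbf Z$ by (1,4)i). As $\mathrm{Pic}\,Q$ has rank two, the complement of $Q_s$ contains a divisor. By i), this divisor lies in the stable base locus of $D_\tau$. ∎

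## 3 Proof of the Theorem.

Put $L'=L\otimes(\det V)^{-1}$ and $Q'=Q(V^*,r,L')$. We mark with a prime the objects attached to $Q'$. If $r\ge2$, the previous sections apply to $Q'$. If $r=1$, then $Q'$ is the projective space $\mathbf P(\mathrm{Hom}(L',V^*))$. In both cases $Q'$ has dimension $n$.

Let $U\subset Q$ be the open set where $V/S$ is locally free. Sending $S$ to $(V/S)^*$ identifies $U$ with the corresponding open set of $Q'$.

**(3,1) Lemma.** *The complement of $U$ has codimension at least $r$ in $Q$ and at least $k$ in $Q'$. On $U$, with rational coefficients,*
$$h'=h,\qquad\lambda'=-\lambda,\qquad D'(i,q)=D(N-i,q+e).$$
*Moreover $m'_i=m_{N-i}-e$.*

Proof: If $V/S$ has torsion at $x$, then $S$ has colength one in some $S_1\in Q(V,k,L(x))$. This scheme has dimension $n-N$. The point $x$ and a hyperplane in the fibre of $S_1$ add $k$ parameters. So the complement of $U$ in $Q$ has dimension at most $n-r$. The same count applies to $Q'$.

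On $U$ we have $\mathcal S'=(V/\mathcal S)^*$. Hence $\det\mathcal S'=L'\boxtimes H^{-1}$ and $\mathrm{ch}_2(\mathcal S')=-\mathrm{ch}_2(\mathcal S)$. This gives the first two formulas, and the third follows from $\deg L'=d-e$. The last statement comes from dualising the sequence defined by a subbundle of $V$. ∎

We recall the definition of Hu and Keel ([H,K], 1.10). Let $X$ be a normal $\mathbf Q$-factorial projective variety with $\mathrm{Pic}(X)_{\mathbf Q}=N^1(X)_{\mathbf Q}$. It is a Mori dream space if its movable cone is the union of the nef cones of finitely many small $\mathbf Q$-factorial modifications, $X$ among them, and each of these cones is spanned by finitely many semiample classes.

These nef cones are then the Mori chambers in the movable cone. Every Mori chamber is spanned by the pull-back of the nef cone under a birational contraction, together with the exceptional divisors of that contraction ([H,K], 1.11). In Picard number two, the region between a boundary ray of the movable cone and the adjacent boundary ray of the effective cone is therefore a single chamber, whenever these rays differ.

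**(3,2) Proof of (0,1).** The Picard group is given by (1,3) and (1,5)iii). Part v) is (2,4)i). Part iii) is (2,4)ii) for $a=0$, because $D_{\tau_1}=D(k-1,m_{k-1})$.

*The effective cone.* There is a family of complete curves in $U$, covering a dense subset, whose class $A'$ satisfies
$$D(N,e)\cdot A'=0,\qquad h\cdot A'>0 .$$
If $r=1$, take general lines in $Q'$, on which $D'(0,0)$ is trivial. If $r\ge2$, take general lines in the sets $P(0,S'')$ for $V^*$, with $S''$ general. These sets are images of fibres of a smooth irreducible family of linear spaces over the semistable bundles. In both cases the lines avoid the complement of $U$, which has codimension at least $k\ge2$ in $Q'$.

We also have
$$rD(0,0)+kD(N,e)=(ke-Nd)h,\qquad ke-Nd>0 .$$
Together with (1,4,1), this shows that the classes that are non-negative on $A$ and $A'$ form the cone $\Sigma$ spanned by $D(0,0)$ and $D(N,e)$. So $\Sigma$ contains the effective cone.

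A multiple of $D(0,0)$ is effective by (2,4)i). If $r\ge2$, then $Q$ and $Q'$ are isomorphic in codimension one by (3,1). So a multiple of $D(N,e)=D'(0,0)$ is effective too.

If $r=1$, the morphism defined by $h$ is a birational morphism from $Q$ onto the projective space $Q'$. As $Q$ is locally factorial of Picard number two, this morphism contracts a divisor $Z$. Then $Z\cdot A'=0$ and $Z\in\Sigma$, so $Z$ is a positive multiple of $D(N,e)$.

In all cases, the effective cone is $\Sigma$.

*The chambers.* By (2,3) and (2,4), the part of $\Sigma$ between $h$ and $D(0,0)$ is the union of the cones spanned by $D_{\tau_a}$ and $D_{\tau_{a+1}}$, for $0\le a\le s$. If $a$ is not exceptional, this cone is the nef cone of the small modification $Y_a$, and its generators are semiample there. If $s$ is exceptional, the movable cone ends at $D_{\tau_s}$.

If $r\ge2$, the same results applied to $Q'$ describe the part of $\Sigma$ between $h$ and $D(N,e)$. There is an exceptional index on this side exactly when $g=1$ and $\gcd(r,e-d)=1$. If $r=1$, every class $\alpha h+\beta Z$ with $\alpha\ge0$ and $\beta>0$ has $Z$ as a fixed component, so the movable cone ends at $h$.

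Hence $Q$ is a Mori dream space. This proves i) and iv). The rays of its chamber decomposition are spanned by
$$D(0,0),\qquad D_\tau\ \ (\tau\in W),\qquad h,\qquad D'_\tau\ \ (\tau\in W'),\qquad D(N,e),$$
where $W'$ is empty if $r=1$.

*The rays in terms of subsheaves.* Let $F\subset V$ have rank $i$ and degree $q$. For $i=0$ we obtain $D(0,0)$.

If $0<i<k$, then $q$ is any integer with $q\le m_i$, and
$$D(i,q)=(k-i)D_\tau,\qquad \tau=\frac{d-q}{k-i}.$$
This class is in $\Sigma$ if and only if $\tau\le\mu$. The values $\tau<\mu$ obtained in this way are by definition the elements of $W$.

If $i=k$, then $D(k,q)=(q-d)h$, and there are subsheaves with $q>d$.

If $k<i<N$, then $D(i,q)=D'(N-i,q-e)$ by (3,1), and $q\le m_i$ is equivalent to $q-e\le m'_{N-i}$. So the rays obtained in the interior of $\Sigma$ are those indexed by $W'$.

If $i=N$, then $D(N,q)=D(N,e)-(e-q)h$ with $q\le e$. It lies in $\Sigma$ only for $q=e$.

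This proves ii) and completes the proof of the Theorem. ∎

**(3,3) Corollary.** *The anticanonical class of $Q$ is*
$$-K_Q=(2k-N)\lambda+\big(e-2d-N(g-1)\big)h .$$
*It is ample if and only if either $N=2k-1$, or $N=2k-2$, $g=1$ and $e>2m_{k-1}$.*

Proof: On $Q\cap\mathcal P^0$, the tangent bundle of $Q$ is the kernel of a surjection from $\pi_*\mathcal Hom(\mathcal S,V/\mathcal S)$ to a trivial bundle, and the higher direct image vanishes. So
$$-K_Q=c_1(R\pi_*(\mathcal S^*\otimes V))-c_1(R\pi_*\mathcal End\,\mathcal S).$$
By Grothendieck–Riemann–Roch, the two terms are $-N\lambda+(e-N(g-1))h$ and $-2k\lambda+2dh$. This gives the formula.

Put $u=2k-N$. By (0,1)iii), $-K_Q$ is ample if and only if
$$u>0\qquad\text{and}\qquad e-2d-N(g-1)>u\,(m_{k-1}-d).$$
For $d\ll0$, this holds if $u=1$ and fails if $u\ge3$.

If $u=2$, then $k-1=N/2$ and the condition is $e-2m_{k-1}>N(g-1)$. The bound $s_i\le i(N-i)g$ of [M,S] gives $e-2m_{k-1}\le Ng/2$. So the condition fails for $g\ge2$, and for $g=1$ it is the one stated. ∎
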